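\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calQ}{\mathcal{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[Interacting electrons in the pieces model]{Interacting electrons
  in the pieces model: a short proof of the low density asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
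  We consider spinless fermions with a repulsive pair interaction on a
  line cut into pieces by a Poisson process. Klopp and Veniaminov
  computed the leading correction that the interaction brings to the
  ground state energy per particle at low density. We give a short,
  self-contained proof of their theorem, for all the potentials they
  allow and with an explicit remainder. Using the Fermi energy as a
  Lagrange multiplier reduces the lower bound to an inequality in a
  single piece, so that no information on the ground state is
  needed. One explicit quasimode solves the two electron problem and
  identifies the constant in terms of a scattering length.
  \vskip.4cm\noindent\textsc{R\'esum\'e.}
  Nous donnons une preuve courte et autonome de l'asymptotique \`a
  basse densit\'e, due \`a Klopp et Veniaminov, de l'\'energie
  fondamentale de fermions en interaction dans le mod\`ele des
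  pi\`eces. Le reste est explicite et la constante s'exprime au moyen
  d'une longueur de diffusion.
\end{abstract}

\maketitle

\section{Introduction: the model and the main result}
\label{sec:intro}

Let $\Pi_\omega$ be a Poisson process of intensity $\mu>0$ on $\R$.
Set $x_0=0$ and let $x_1<x_2<\cdots$ be the positive points of
$\Pi_\omega$. The intervals $\Delta_j=(x_{j-1},x_j)$ are the
\emph{pieces}. Their lengths $h_j$ are independent and satisfy
$\pro(h_j\geq t)=e^{-\mu t}$. In the model of Luttinger and
Sy~\cite{LuSy}, a particle is governed by the Dirichlet Laplacian of
the piece it lies in. The levels in a piece $(0,h)$ are thus
$\pi^2i^2/h^2$, $i\geq1$, with eigenfunctions
$\varphi_i(x)=\sqrt{2/h}\,\sin(\pi ix/h)$.

\subsection{The interacting system}

Our standing assumption on the pair potential is
\begin{description}
\item[(HU)] $U\in L^1(\R)$ is even and non negative, and its tail
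  $T(t):=\int_t^{\infty}U$ satisfies $t^3\,T(t)\to0$ as $t\to+\infty$.
\end{description}
This is the assumption of Klopp and Veniaminov~\cite{KV}, except that
they also require $U\in L^p(\R)$ for some $p>1$.

Let $O$ be a finite union of bounded open intervals. An
\emph{$n$-particle state on $O$} is an antisymmetric function
$\Psi\in H^1_0(O^n)$ with $L^2$ norm $1$, extended by zero to $\R^n$.
Its energy and its density are
\begin{equation*}
  \calQ^U(\Psi)=\int_{\R^n}\Big(|\nabla\Psi|^2
  +\sum_{i<j}U(y_i-y_j)|\Psi|^2\Big)dy,\qquad
  \nu_\Psi(x)=n\int_{\R^{n-1}}|\Psi(x,y')|^2dy'.
\end{equation*}
For $n=0$, the only state is the vacuum, with zero energy and
density. As $U$ is integrable and $\|u\|_\infty^2\leq\|u\|_2\|u'\|_2$
on $H^1(\R)$, the form $\calQ^U$ is continuous for the $H^1$ norm. Let
$E^U(O,n)$ be its infimum over the $n$-particle states on $O$;
restricting to smooth, compactly supported states does not change
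it. The ground state energy of $n$ electrons in $[0,L]$ is
\begin{equation*}
  E^U_\omega(L,n):=E^U\big((0,L)\setminus\Pi_\omega,\,n\big).
\end{equation*}

\subsection{The energy per particle}

The quantity to be expanded is defined by the following statement,
which is~\cite[Theorem 1.2]{KV}. It applies in particular to $U=0$.

\begin{Th}
  \label{th:limit}
  Assume \textup{(HU)} and fix $\rho,\mu>0$. There is a non random
  number $\calE^U(\rho,\mu)$ such that, on an event of probability
  one, $E^U_\omega(L,n)/n\to\calE^U(\rho,\mu)$ along every sequence
  with $L\to+\infty$ and $n/L\to\rho$. The convergence also holds in
  $L^1(\pro)$.
\end{Th}

Introduce the effective density and the Fermi length
\begin{equation*}
  \rho_\mu=\frac\rho\mu,\qquad
  \ell=\ell_{\rho,\mu}=\frac1\mu\log\frac{1+\rho_\mu}{\rho_\mu}.
\end{equation*}
The tail of $U$ enters the remainder through the function
\begin{equation}
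  \label{eq:eta}
  \eta(\ell)=\int_0^{\infty}\min(u^2,u^{-2})\,(\ell u)^3\,T(\ell u)\,du.
\end{equation}
By (HU) and dominated convergence, $\eta(\ell)\to0$ as
$\ell\to+\infty$. The main result reads as follows.

\begin{Th}
  \label{th:main}
  Assume that $U$ satisfies \textup{(HU)} and is not a.e.\ zero. Fix
  $\mu_0>0$. There are $C,\rho_0>0$, depending only on $U$ and
  $\mu_0$, such that, for $0<\mu\leq\mu_0$ and $0<\rho_\mu\leq\rho_0$,
  \begin{equation}
    \label{eq:main}
    \calE^U(\rho,\mu)=\calE^0(\rho,\mu)
    +\pi^2\,\gamma_*^\mu\,\mu^{-1}\rho_\mu\,\ell_{\rho,\mu}^{-3}\,
    (1+\varepsilon),
  \end{equation}
  where $|\varepsilon|\leq
  C\big(|\log\rho_\mu|^{-1}+\eta(\ell_{\rho,\mu})\big)$ and
  $\gamma_*^\mu>0$ is given by~\eqref{eq:gammastar}. In particular,
  $\varepsilon\to0$ as $\rho_\mu\to0$.
\end{Th}

For fixed $\mu$ and with $\varepsilon=o(1)$, this is~\cite[Theorem
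1.3]{KV}. The uniformity in $\mu$ covers the regime discussed
in~\cite[section 2.1.1]{KV}. The constant comes from the two electron
problem.

\begin{Pro}
  \label{pro:two}
  Let $U$ be as in Theorem~\ref{th:main}. There is $\gamma>0$ such
  that, as $h\to+\infty$,
  \begin{equation}
    \label{eq:two}
    E^U\big((0,h),2\big)=\frac{5\pi^2}{h^2}+\frac{\gamma}{h^3}+O(h^{-4}).
  \end{equation}
  For large $h$, there is a two-particle state $\zeta_h$ on $(0,h)$
  such that $\calQ^U(\zeta_h)$ has the same expansion and
  $|\zeta_h|\leq2|\varphi_1\wedge\varphi_2|$ pointwise.
\end{Pro}

Since~\eqref{eq:two} determines $\gamma$, it is the constant
of~\cite[Proposition 1.4]{KV}. We shall find $\gamma=10\pi^2a$, where
$a$ is the odd-wave scattering length of $U$ (see~\eqref{eq:a}). As
in~\cite{KV}, put
\begin{equation}
  \label{eq:gammastar}
  A=\frac{\gamma}{8\pi^2},\qquad \gamma_*^\mu=1-e^{-\mu A}.
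\end{equation}

\subsection{Discussion}

\subsubsection{Earlier work}
Veniaminov~\cite{Ve} constructed the thermodynamic limit for a general
class of disordered systems by subadditivity. In~\cite{KV}, the lower
bound in~\eqref{eq:main} is deduced from a description of the
occupation numbers of low energy states. This description takes large
deviation estimates for pieces, pairs and triplets of pieces, a priori
bounds on overcrowded pieces, a truncation of $U$, and a case by case
study of particle transfers. The two electron expansion is obtained
there from a Schur complement and the strong resolvent convergence of
a family of integral operators.

For bounded, compactly supported $U$, Ognov~\cite{Og} later obtained a
finer approximation of $\calE^U$. He groups the pieces into chains
that do not interact and sorts the energy increments of these chains;
the two electron expansion is quoted from~\cite{KV}. Both papers also
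describe the reduced density matrices of the ground state. We do not
treat these, and our proof does not pass through them.

\subsubsection{Why is the proof short?}
Subtract the Fermi energy $\pi^2/\ell^2$ for each particle, and
measure energies from the free ground state. Any state in any piece
then has a \emph{non negative} cost, whatever its number of
particles. Overcrowded or atypical pieces may therefore be ignored in
a lower bound, and so may the interactions between pieces.

A piece of length $2\ell+s$, with $0\leq s\ll\ell$, holds two free
electrons. To leading order, it pays $\pi^2A\ell^{-3}$ if it keeps
both and $\pi^2s\ell^{-3}$ if it gives one away. As $s$ is
exponentially distributed, the mean of $\min(s,A)$ is
$\gamma_*^\mu/\mu$, and this gives~\eqref{eq:main}. For the upper
bound, a single pointwise estimate on the density of a trial state
controls all the interactions between pieces, at all distances.

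Several ingredients are borrowed. The distribution of the particles in
the trial state is essentially that of~\cite[section 3.4]{KV}. The use
of the Dirichlet condition to damp the interaction between pieces is
from~\cite[section 6.2]{KV}. Discarding the repulsion between cells
and relaxing the particle number by a chemical potential are standard
for dilute gases (see, e.g.,~\cite{LY,ARS2}); the sorting of
increments in~\cite{Og} plays a similar role, but needs convexity in
the particle number. Our quasimode is the two particle case, without
cut-off, of the trial function of~\cite[section 2]{ARS}, whose idea
goes back to Dyson~\cite{Dy}. The point made here is that its residual
is small enough for Temple's inequality~\cite{Te} to give the matching
lower bound.

\subsubsection{Outline}
Section~\ref{sec:prelim} collects elementary facts, and
section~\ref{sec:asympt} derives Theorem~\ref{th:main} from
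Theorem~\ref{th:limit} and Proposition~\ref{pro:two}. These two are
proved in sections~\ref{sec:limit} and~\ref{sec:two}, which rely only
on section~\ref{sec:elem}. No result of~\cite{KV,Og,Ve} is
used. Beyond textbook material, we quote only Kingman's theorem and
the Lieb--Thirring inequality, and only for Theorem~\ref{th:limit}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary results}
\label{sec:prelim}

The letter $C$ and the symbol $O(\cdot)$ stand for constants that
depend only on $U$ and $\mu_0$.

\subsection{Moments of the potential; cutting and gluing states}
\label{sec:elem}

By (HU), one has $T(t)\leq C\min(1,t^{-3})$. If $g$ is non decreasing,
locally Lipschitz and $g(0)=0$, Fubini's theorem gives
$\int_0^\infty gU=\int_0^\infty g'T$. Hence
$\int_0^\infty t^2U(t)\,dt<\infty$ and, for $h>0$,
\begin{equation}
  \label{eq:moment}
  \int_0^\infty t^2\min\Big(1,\frac{t^2}{h^2}\Big)U(t)\,dt
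  \leq C\int_0^\infty\min(t^{-2},h^{-2})\,dt\leq\frac Ch.
\end{equation}

\begin{Le}
  \label{le:cut}
  Let $O_1,\dots,O_m$ be disjoint sets, each a finite union of bounded
  open intervals, and let $O$ be their union.
  \begin{enumerate}
  \item[(a)] One has
    $E^U(O,n)\geq\min_{q_1+\dots+q_m=n}\sum_jE^U(O_j,q_j)$.
  \item[(b)] Given $q_j$-particle states $\Psi_j$ on $O_j$, there is a
    $(\sum_jq_j)$-particle state $\Psi$ on $O$ such that
    $\nu_\Psi=\sum_j\nu_{\Psi_j}$ and
    \begin{equation*}
      \calQ^U(\Psi)=\sum_j\calQ^U(\Psi_j)+\sum_{i<j}W_{ij},\qquad
      W_{ij}:=\iint U(x-y)\,\nu_{\Psi_i}(x)\,\nu_{\Psi_j}(y)\,dx\,dy.
    \end{equation*}
  \end{enumerate}
\end{Le}

\begin{proof}
  The set $O^n$ is the disjoint union of the open boxes
  $O_{j_1}\times\dots\times O_{j_n}$. In a given box, group the
  variables according to the set $O_j$ they belong to. A state is
  antisymmetric within each group. To get (a), drop the non negative
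  interactions between distinct groups, apply the definition of
  $E^U(O_j,q_j)$ to each group with the other variables frozen, and
  sum over the boxes.

  For (b), antisymmetrize $\Psi_1\otimes\dots\otimes\Psi_m$ and
  normalize. The result is $M^{-1/2}$ times a signed sum of
  $M=(\sum_j q_j)!/\prod_j q_j!$ copies of the tensor product, with
  permuted variables, that live in distinct boxes. So no cross terms
  appear in the energy or in the density, and both formulas follow.
\end{proof}

\subsection{Free electrons and the choice of a sequence}
\label{sec:free}

Here and in section~\ref{sec:asympt}, $\mu\leq\mu_0$ and $\rho_\mu$ is
small, depending on $U$ and $\mu_0$. Set
\begin{equation*}
  \lambda=\frac{\pi^2}{\ell^2},\qquad
  p=e^{-\mu\ell}=\frac{\rho_\mu}{1+\rho_\mu},\qquad
  \kappa=\frac1{\mu\ell}.
\end{equation*}
Then
\begin{equation}
  \label{eq:small}
  p\leq\kappa\leq|\log\rho_\mu|^{-1}\qquad\text{and}\qquad
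  \ell^{-1}\leq\mu_0\kappa.
\end{equation}
In particular $\ell$ is large, and we assume $\ell\geq2A$.

A piece of length $h$ has $k(h)=\lfloor h/\ell\rfloor$ levels in
$(0,\lambda]$. Let $e(h)$ be their sum. We take the thermodynamic
limit along
\begin{equation*}
  L=x_m,\qquad n=N_m:=\sum_{j\leq m}k(h_j),\qquad m\to+\infty.
\end{equation*}
With this choice the free electrons fill exactly the levels in
$(0,\lambda]$, so that $E^0_\omega(x_m,N_m)=\sum_{j\leq m}e(h_j)$.
Since $\esp\,k(h_1)=\sum_{i\geq1}p^i=\rho_\mu$, the law of large
numbers gives $N_m/m\to\rho_\mu$ and $N_m/x_m\to\rho$. By
Theorem~\ref{th:limit}, almost surely,
\begin{equation}
  \label{eq:D}
  D:=\rho_\mu\big(\calE^U(\rho,\mu)-\calE^0(\rho,\mu)\big)
  =\lim_{m\to\infty}\frac1m\Big(E^U_\omega(x_m,N_m)-\sum_{j\leq m}e(h_j)\Big).
\end{equation}

\section{The asymptotics of the energy per particle}
\label{sec:asympt}

\subsection{The cost of a state}

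Define the \emph{cost} of a $q$-particle state $\Psi$ on a piece of
length $h$ by
\begin{equation*}
  c(\Psi)=\calQ^U(\Psi)-e(h)-\lambda\big(q-k(h)\big).
\end{equation*}
If states $\Psi_j$ on $\Delta_j$, $j\leq m$, carry $N_m$ particles in
all, the terms in $\lambda$ cancel:
\begin{equation}
  \label{eq:cancel}
  \sum_{j\leq m}\calQ^U(\Psi_j)-\sum_{j\leq m}e(h_j)=\sum_{j\leq m}c(\Psi_j).
\end{equation}
We shall compare costs with the function
\begin{equation*}
  c_*(h)=\pi^2\ell^{-3}\min\big((h-2\ell)_+,A\big),
\end{equation*}
whose mean is
\begin{equation}
  \label{eq:mean}
  \esp\,c_*(h_1)=\frac{\pi^2}{\ell^3}\int_0^A\pro(h_1>2\ell+s)\,ds
  =\pi^2\,\frac{\gamma_*^\mu}{\mu}\,\frac{p^2}{\ell^3}.
\end{equation}
For $h=2\ell+s$ with $s\geq0$, the mean value theorem for
$t\mapsto4\pi^2/t^2$ on $[2\ell,h]$ gives
\begin{equation}
  \label{eq:second}
  \frac{8\pi^2s}{h^3}\leq\lambda-\frac{4\pi^2}{h^2}\leq\frac{\pi^2s}{\ell^3}.
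\end{equation}

\subsection{The lower bound}

\begin{Le}
  \label{le:lower}
  Every state $\Psi$ on a piece of length $h$, with any number
  $q\geq0$ of particles, satisfies
  \begin{equation*}
    c(\Psi)\geq c_*(h)-C\ell^{-4}(1+h-2\ell)\,\car_{h\geq2\ell}.
  \end{equation*}
\end{Le}

\begin{proof}
  As $U\geq0$, the energy $\calQ^U(\Psi)$ is at least the sum of the
  $q$ lowest levels. With $k=k(h)$, this yields
  \begin{equation}
    \label{eq:positive}
    c(\Psi)\geq\sum_{\min(q,k)<i\leq\max(q,k)}
    \Big|\frac{\pi^2i^2}{h^2}-\lambda\Big|\geq0.
  \end{equation}
  Write $h=2\ell+s$. If $s<0$, or if $s>\ell/2$ and $C\geq2\pi^2A$,
  the claimed lower bound is non positive, and we are done. Let
  $0\leq s\leq\ell/2$, so that $k=2$.
  \begin{itemize}
  \item If $q\leq1$, then $c(\Psi)\geq8\pi^2s/h^3$
    by~\eqref{eq:positive} and~\eqref{eq:second}.
  \item If $q=2$, then $c(\Psi)\geq8\pi^2A/h^3-C\ell^{-4}$
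    by~\eqref{eq:two}.
  \item If $q\geq3$, then
    $c(\Psi)\geq9\pi^2/h^2-\lambda\geq\frac{11}{25}\lambda\geq8\pi^2A/h^3$
    by~\eqref{eq:positive}, as $\ell$ is large.
  \end{itemize}
  In all cases, $c(\Psi)\geq8\pi^2h^{-3}\min(s,A)-C\ell^{-4}$. It
  remains to note that
  $8h^{-3}=\ell^{-3}(1+\frac s{2\ell})^{-3}\geq\ell^{-3}(1-\frac{3s}{2\ell})$.
\end{proof}

The bound in Lemma~\ref{le:lower} does not depend on $q$. Hence, by
Lemma~\ref{le:cut}(a) and~\eqref{eq:cancel}, its sum over the first
$m$ pieces is a lower bound for
$E^U_\omega(x_m,N_m)-\sum_{j\leq m}e(h_j)$. The law of large
numbers,~\eqref{eq:D} and~\eqref{eq:small} then give
\begin{equation}
  \label{eq:lower}
  D\geq\esp\,c_*(h_1)-C\ell^{-4}p^2(1+\mu^{-1})
  \geq\esp\,c_*(h_1)-C\kappa\,p^2\ell^{-3}.
\end{equation}

\subsection{The trial state}

Call a piece a \emph{donor} if its length lies in $[2\ell,2\ell+A)$,
and an \emph{acceptor} if its length lies in $[\ell-pA,\ell)$. The
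probabilities of these events satisfy
\begin{equation}
  \label{eq:donors}
  \pro(\text{donor})=p^2(1-e^{-\mu A})<\mu Ap^2
  <p(e^{\mu pA}-1)=\pro(\text{acceptor})\leq Cp^2.
\end{equation}
So, almost surely, for large $m$, there are more acceptors than donors
among the first $m$ pieces. Select as many of these acceptors as there
are donors. For $j\leq m$, define a state on $\Delta_j$, identified
with $(0,h_j)$, by
\begin{equation*}
  \Psi_j=
  \begin{cases}
    \varphi_1&\text{if $\Delta_j$ is a donor or a selected acceptor},\\
    \zeta_{h_j}&\text{if }2\ell+A\leq h_j<3\ell,\\
    \varphi_1\wedge\dots\wedge\varphi_{k(h_j)}&\text{otherwise}.
  \end{cases}
\end{equation*}
The last line is a normalized Slater determinant, or the vacuum if
$k(h_j)=0$. Compared with the free ground state, each donor has lost
one particle and each selected acceptor has gained one. The total
number of particles is therefore exactly $N_m$.

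\begin{Le}
  \label{le:trial}
  Writing $h=h_j$, one has
  \begin{gather}
    \label{eq:cost}
    c(\Psi_j)\leq c_*(h)+C\big(\ell^{-4}\car_{h\geq2\ell}
    +h\,\ell^{-4}\car_{h\geq3\ell}
    +p\,\ell^{-3}\car_{\ell-pA\leq h<\ell}\big),\\
    \label{eq:density}
    \nu_{\Psi_j}(x)\leq\frac C\ell
    \min\Big(1,\frac{\dist(x,\partial\Delta_j)^2}{\ell^2}\Big)
    \car_{h\geq\ell-pA}.
  \end{gather}
\end{Le}

\begin{proof}
  A selected acceptor has $h\geq\ell/2$ and costs
  $\pi^2/h^2-\lambda\leq2\pi^2pA/h^3\leq Cp\ell^{-3}$. The other
  pieces with $h<2\ell$ cost nothing. A donor costs
  $\lambda-4\pi^2/h^2\leq c_*(h)$ by~\eqref{eq:second}. If
  $2\ell+A\leq h<3\ell$, Proposition~\ref{pro:two} bounds the cost by
  $\gamma/(2\ell)^3+C\ell^{-4}=c_*(h)+C\ell^{-4}$.

  If $h\geq3\ell$, the cost is the interaction energy of the Slater
  determinant,
  \begin{equation*}
    c(\Psi_j)=\frac12\sum_{i<i'\leq k(h)}\int_0^h\!\!\int_0^h U(x-y)
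    \big|\varphi_i(x)\varphi_{i'}(y)-\varphi_{i'}(x)\varphi_i(y)\big|^2dx\,dy.
  \end{equation*}
  For $i\leq k(h)$, one has $|\varphi_i|\leq\sqrt{2/h}$ and
  $|\varphi_i'|\leq\sqrt{2/h}\,\pi/\ell$. The function inside the
  modulus vanishes for $x=y$, so it is bounded by
  $4\pi|x-y|/(h\ell)$. Each of the at most $h^2/\ell^2$ terms is thus
  at most $Ch^{-1}\ell^{-2}\int t^2U(t)\,dt$. This
  proves~\eqref{eq:cost}.

  An occupied piece has $h\geq\ell-pA\geq\ell/2$ and carries
  $q\leq2h/\ell$ particles. In all cases
  $\nu_{\Psi_j}\leq4\sum_{i\leq q}\varphi_i^2$; for $\zeta_h$, this
  follows from the pointwise bound in Proposition~\ref{pro:two}. For
  $i\leq q$, one has
  $\varphi_i(x)^2\leq\frac2h\min\big(1,4\pi^2\dist(x,\partial\Delta_j)^2/\ell^2\big)$.
  Summing over $i$ gives~\eqref{eq:density}.
\end{proof}

\subsection{The interaction between distinct pieces}

Let $W_{ij}$ be the interaction terms that Lemma~\ref{le:cut}(b)
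associates with the states $\Psi_j$.

\begin{Le}
  \label{le:inter}
  Almost surely,
  $\displaystyle\limsup_{m\to\infty}\frac1m\sum_{i<j\leq m}W_{ij}
  \leq Cp^2\ell^{-3}\big(\ell^{-1}+\eta(\ell)\big)$.
\end{Le}

\begin{proof}
  Let $b_{ij}=h_{i+1}+\dots+h_{j-1}$ be the distance between
  $\Delta_i$ and $\Delta_j$. In $W_{ij}$, write $x=x_i-u$ and
  $y=x_{j-1}+v$, with $u,v>0$, and set $t=u+v$. Then $y-x=b_{ij}+t$,
  and each of $x$ and $y$ is within distance $t$ of the boundary of
  its piece. By~\eqref{eq:density},
  \begin{equation*}
    W_{ij}\leq\car_{h_i\geq\ell-pA}\,\car_{h_j\geq\ell-pA}\,w(b_{ij}),
    \qquad
    w(b):=\frac C{\ell^2}\int_0^\infty t\min\Big(1,\frac{t^4}{\ell^4}\Big)U(b+t)\,dt.
  \end{equation*}
  Let $Y_i$ be the sum of these upper bounds over all $j>i$. It is a
  fixed function of the i.i.d.\ sequence $(h_i,h_{i+1},\dots)$. By
  Birkhoff's ergodic theorem, the upper limit in the statement is at
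  most $\esp\,Y_1$.

  The variables $h_1$, $h_j$ and $b_{1j}$ are independent. Moreover,
  $b_{12}=0$, and $(b_{1j})_{j\geq3}$ is a Poisson process of
  intensity $\mu$ on $(0,\infty)$. Therefore
  \begin{equation*}
    \esp\,Y_1=p^2e^{2\mu pA}\Big(w(0)+\mu\int_0^\infty w(b)\,db\Big).
  \end{equation*}
  As $t\min(1,t^4/\ell^4)\leq\ell^{-1}t^2\min(1,t^2/\ell^2)$,
  estimate~\eqref{eq:moment} gives $w(0)\leq C\ell^{-4}$. Finally,
  substituting $t=\ell u$ and recalling~\eqref{eq:eta}, we get
  \begin{equation*}
    \int_0^\infty w(b)\,db
    =\frac C{\ell^2}\int_0^\infty t\min\Big(1,\frac{t^4}{\ell^4}\Big)T(t)\,dt
    =C\ell^{-3}\eta(\ell).\qedhere
  \end{equation*}
\end{proof}

\subsection{The proof of Theorem~\ref{th:main}}

By Lemma~\ref{le:cut}(b) and~\eqref{eq:cancel},
\begin{equation*}
  E^U_\omega(x_m,N_m)-\sum_{j\leq m}e(h_j)
  \leq\sum_{j\leq m}c(\Psi_j)+\sum_{i<j\leq m}W_{ij}.
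\end{equation*}
The three error terms in~\eqref{eq:cost} have means $p^2\ell^{-4}$,
$(3+\kappa)p^3\ell^{-3}$ and, by~\eqref{eq:donors},
$O(p^3\ell^{-3})$. By~\eqref{eq:small}, all three are
$O(\kappa p^2\ell^{-3})$. The law of large numbers and
Lemma~\ref{le:inter} thus give
\begin{equation*}
  D\leq\esp\,c_*(h_1)+C\big(\kappa+\eta(\ell)\big)p^2\ell^{-3}.
\end{equation*}
Together with~\eqref{eq:lower},~\eqref{eq:mean} and~\eqref{eq:D}, this
shows that
\begin{equation*}
  \calE^U(\rho,\mu)-\calE^0(\rho,\mu)
  =\frac{p^2}{\rho_\mu\,\ell^3}
  \Big(\pi^2\frac{\gamma_*^\mu}\mu+O\big(\kappa+\eta(\ell)\big)\Big).
\end{equation*}
Now $p^2/\rho_\mu=\rho_\mu(1-p)^2=\rho_\mu(1+O(\kappa))$ and
$\gamma_*^\mu/\mu\geq Ae^{-\mu_0A}>0$. As
$\kappa\leq|\log\rho_\mu|^{-1}$, we obtain~\eqref{eq:main}.\qed

\section{The existence of the thermodynamic limit}
\label{sec:limit}

As in~\cite{Ve,KV}, we argue by subadditivity. The interaction between
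two adjacent intervals will be absorbed in a boundary term, which
makes the subadditivity exact. We use two classical results.
\begin{itemize}
\item \emph{The Lieb--Thirring inequality} (\cite{LT}; see
  also~\cite[Chapter 4]{LS}). There is a universal constant
  $C_{\rm LT}$ such that
  $\int_\R\nu_\Psi^3\leq C_{\rm LT}\|\nabla\Psi\|_2^2$ for every $n$
  and every normalized antisymmetric $\Psi\in H^1(\R^n)$.
\item \emph{Kingman's theorem}~\cite{Ki}. Let $\tau$ be an ergodic,
  probability preserving map, and let $X_n\geq0$ be integrable random
  variables with $X_{n+n'}\leq X_n+X_{n'}\circ\tau^n$. Then $X_n/n$
  converges to a constant, almost surely and in $L^1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
  For an interval $I=(\alpha,\beta)$, write
  $E(I,n)=E^U(I\setminus\Pi_\omega,n)$ and set
  \begin{equation*}
    X(I,n)=\inf_\Psi\big(\calQ^U(\Psi)+B_I(\Psi)\big),\qquad
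    B_I(\Psi)=\frac12\int_I\nu_\Psi(x)^2\int_{\R\setminus I}U(x-y)\,dy\,dx,
  \end{equation*}
  where $\Psi$ runs over the $n$-particle states on
  $I\setminus\Pi_\omega$. Both infima may be taken over smooth,
  compactly supported states. They are therefore upper semicontinuous
  in the positions of the Poisson points in $I$, hence measurable.

  The inner integral in $B_I$ equals $T(x-\alpha)+T(\beta-x)$. By the
  inequalities of H\"older and Lieb--Thirring,
  $B_I(\Psi)\leq\|T\|_{L^3(0,\infty)}\|\nu_\Psi\|_3^2\leq
  C\,\calQ^U(\Psi)^{2/3}$. Consequently,
  \begin{equation}
    \label{eq:XE}
    0\leq X(I,n)-E(I,n)\leq C\,E(I,n)^{2/3}\leq C\,X(I,n)^{2/3}.
  \end{equation}

  Let $I'=(\beta,\beta')$ and $J=(\alpha,\beta')$. Glue a state $\Psi$
  on $I\setminus\Pi_\omega$ to a state $\Psi'$ on
  $I'\setminus\Pi_\omega$ by Lemma~\ref{le:cut}(b), and call the
  result $\Psi''$. The interaction term satisfies
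  \begin{align*}
    \int_I\int_{I'}U(x-y)\,\nu_\Psi(x)\,\nu_{\Psi'}(y)\,dy\,dx
    &\leq\frac12\int_I\int_{I'}U(x-y)
    \big(\nu_\Psi(x)^2+\nu_{\Psi'}(y)^2\big)dy\,dx\\
    &=B_I(\Psi)+B_{I'}(\Psi')-B_J(\Psi'').
  \end{align*}
  It follows that
  \begin{equation}
    \label{eq:subadd}
    X(J,n+n')\leq X(I,n)+X(I',n').
  \end{equation}

  Fix $v>0$ and let $X_n=X((0,nv),n)$. If $(0,v)$ contains $M$ Poisson
  points, then $E((0,v),1)\leq\pi^2(M+1)^2/v^2$. So $X_1$ is
  integrable by~\eqref{eq:XE}, and so is every $X_n$
  by~\eqref{eq:subadd}. The translation by $v$ is ergodic for the
  Poisson process. By Kingman's theorem, $X_n/n$ tends to a constant
  $F(v)$, almost surely and in $L^1$. By~\eqref{eq:XE}, so does
  $E^U_\omega(nv,n)/n$.

  As $E^U_\omega(L,n)$ is non increasing in $L$, the function $F$ is
  non increasing. Taking expectations in~\eqref{eq:subadd}, with
  $n'=n$, $|I|=nv$ and $|I'|=nv'$, gives
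  $2F(\frac{v+v'}2)\leq F(v)+F(v')$. Being monotone and midpoint
  convex, $F$ is continuous on $(0,\infty)$. Finally, let
  $0<v_-<1/\rho<v_+$, with $v_\pm$ rational. If $L\to\infty$ and
  $n/L\to\rho$, then eventually
  \begin{equation*}
    E^U_\omega(nv_+,n)\leq E^U_\omega(L,n)\leq E^U_\omega(nv_-,n).
  \end{equation*}
  Divide by $n$, pass to the limit, and let $v_\pm\to1/\rho$. This
  proves both assertions, with $\calE^U(\rho,\mu)=F(1/\rho)$.
\end{proof}

\section{Two electrons in one piece}
\label{sec:two}

\subsection{The scattering solution}

Let $f$ solve $2f''=Uf$ on $\R$, with $f(0)=0$ and $f'(0)>0$. As $U$
is even and integrable, $f$ is odd and $C^1$, and $f'$ is locally
absolutely continuous. On $(0,\infty)$, the function $f$ is convex as
long as it is positive, hence it stays positive and convex. Thus
$f\leq rf'$ and $f''\leq\frac12rUf'$ there. Since
$\int_0^\infty rU<\infty$, Gronwall's lemma shows that $f'$ increases
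to a finite limit. Normalize $f$ so that this limit is $1$. Then
$0<f(r)\leq r$ for $r>0$, and $f(r)/r\to1$ as $r\to\infty$. The
\emph{scattering length} is
\begin{equation}
  \label{eq:a}
  a=\frac12\int_0^\infty r\,U(r)f(r)\,dr\in(0,\infty).
\end{equation}
From $(rf'-f)'=\frac12rUf$ we get $0\leq rf'-f\leq a$ for $r>0$, that
is, $0\leq(f/r)'\leq a/r^2$. Integrating from $r$ to $\infty$ gives
$0\leq r-f\leq a$. To sum up, on all of $\R$,
\begin{equation}
  \label{eq:f}
  |f(r)|\leq|r|,\qquad|f(r)-r|\leq a,\qquad|rf'(r)-f(r)|\leq a.
\end{equation}

\subsection{The proof of Proposition~\ref{pro:two}}

On the square $(0,h)^2$, use the coordinates $r=x-y$ and $z=(x+y)/2$.
Then $dx\,dy=dr\,dz$ and $\Delta=2\partial_r^2+\frac12\partial_z^2$.
The free ground state $\Phi=\varphi_1\wedge\varphi_2$ has energy
$E_0=5\pi^2/h^2$. It factorizes as
\begin{equation*}
  \Phi=\frac{2\sqrt2}h\,\sin\frac{\pi x}h\,\sin\frac{\pi y}h\,
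  \Big(\cos\frac{\pi y}h-\cos\frac{\pi x}h\Big)=r\,P(r,z),
\end{equation*}
where $P(r,z)=h^{-2}P_1(r/h,z/h)$ and
\begin{equation*}
  P_1(t,u)=4\sqrt2\,\Big(\sin^2\pi u-\sin^2\frac{\pi t}2\Big)
  \sin(\pi u)\,\frac{\sin(\pi t/2)}t .
\end{equation*}
The function $P_1$ is smooth, and even in $t$. Hence, on the square,
\begin{equation}
  \label{eq:P}
  |P|\leq Ch^{-2},\qquad|\partial_rP|\leq C|r|\,h^{-4}.
\end{equation}
Let $K=-\Delta+U(r)-E_0$, defined by its quadratic form on the
antisymmetric functions in $H^1_0((0,h)^2)$. It has compact resolvent,
and its lowest eigenvalue is $\delta:=E^U((0,h),2)-E_0\geq0$.

\subsubsection{The quasimode}
Replace the factor $r$ in $\Phi$ by $f(r)$:
\begin{equation*}
  \psi=f(r)\,P(r,z).
\end{equation*}
This function is antisymmetric and $C^1$ on the closed square, and it
vanishes on the boundary. The equation $(-\Delta-E_0)(rP)=0$ reads
$r(-\Delta-E_0)P=4\partial_rP$. Using $2f''=Uf$, we obtain, in the
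sense of distributions,
\begin{equation*}
  (-\Delta+U-E_0)\psi=f\,(-\Delta-E_0)P-4f'\partial_rP
  =-4\,(rf'-f)\,\frac{\partial_rP}r.
\end{equation*}
By~\eqref{eq:f} and~\eqref{eq:P}, the right hand side is bounded by
$Ch^{-4}$, and $|\psi-\Phi|\leq a|P|\leq Ch^{-2}$. So $\psi$ lies in
the domain of $K$ and, the square having area $h^2$,
\begin{equation}
  \label{eq:quasi}
  \|K\psi\|\leq Ch^{-3},\qquad\|\psi-\Phi\|\leq Ch^{-1},\qquad
  |\psi|\leq|\Phi|.
\end{equation}

\subsubsection{Its energy}
By~\eqref{eq:quasi},
$\langle\psi,K\psi\rangle=\langle\Phi,K\psi\rangle+O(h^{-4})$. As
$\Phi$ is a Dirichlet eigenfunction of $-\Delta$ with eigenvalue
$E_0$,
\begin{equation*}
  \langle\Phi,K\psi\rangle=\iint U\,\Phi\,\psi\,dr\,dz
  =h^{-3}\int_\R r\,U(r)f(r)\,G(r/h)\,dr,
\end{equation*}
where $G(t)=\int_{|t|/2}^{1-|t|/2}P_1(t,u)^2du$ for $|t|\leq1$, and
$G(t)=0$ otherwise. One has $P_1(t,u)^2=8\pi^2\sin^6\pi u+O(t^2)$, and
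the two end intervals of length $|t|/2$ contribute $O(|t|^7)$ to
$\int_0^1\sin^6\pi u\,du=\frac5{16}$. Thus
$G(t)=\frac52\pi^2+O(\min(1,t^2))$ on $\R$. By~\eqref{eq:a},
$\int_\R rUf=4a$. Using $|f|\leq|r|$ and~\eqref{eq:moment} for the
error term, we get
\begin{equation}
  \label{eq:energy}
  \langle\psi,K\psi\rangle=10\pi^2a\,h^{-3}+O(h^{-4}).
\end{equation}

\subsubsection{Temple's inequality}
The second eigenvalue of the free two electron system is
$10\pi^2/h^2=2E_0$. As $U\geq0$, the min-max principle shows that
every eigenvalue of $K$ after the first is at least $E_0$. Hence
$(K-\delta)(K-E_0)\geq0$. Evaluated on $\psi$, this reads
\begin{equation*}
  \|K\psi\|^2-(\delta+E_0)\langle\psi,K\psi\rangle+\delta E_0\|\psi\|^2\geq0.
\end{equation*}
Drop the term $-\delta\langle\psi,K\psi\rangle\leq0$ and divide by
$E_0$. Together with the variational principle, this gives
\begin{equation*}
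  \langle\psi,K\psi\rangle-\frac{\|K\psi\|^2}{E_0}
  \leq\delta\,\|\psi\|^2\leq\langle\psi,K\psi\rangle.
\end{equation*}
By~\eqref{eq:quasi}, $\|K\psi\|^2/E_0=O(h^{-4})$ and
$\|\psi\|=1+O(h^{-1})$. So~\eqref{eq:energy} yields~\eqref{eq:two}
with $\gamma=10\pi^2a>0$. By~\eqref{eq:quasi} and~\eqref{eq:energy},
the state $\zeta_h=\psi/\|\psi\|$ has the two required properties for
large $h$.\qed

\begin{Rem}
  If the decay in (HU) is weakened to $\int t^2U(t)\,dt<\infty$, as
  in~\cite[Proposition 1.4]{KV}, the left hand side
  of~\eqref{eq:moment} still tends to $0$. The same proof then
  gives~\eqref{eq:two} with remainder $o(h^{-3})$.
\end{Rem}

\begin{Rem}
  At weak coupling,~\eqref{eq:a} gives
  $\gamma(\alpha U)\sim\frac52\pi^2\alpha\int_\R t^2U(t)\,dt$ as
  $\alpha\to0^+$. This agrees with the first order term
  $\ell\,U^\ell_{00}$ computed in~\cite[section 6.1.1]{KV}. The
  prefactor $10\pi^2$ in the weak coupling formula printed
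  after~\cite[Proposition 1.4]{KV} should accordingly read
  $\frac52\pi^2$. The statement of~\cite[Theorem 1.3]{KV} is not
  affected.
\end{Rem}

\end{document}
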